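\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{Sc}}

\begin{document}

\title[Thresholds for topological rigidity]{Asymptotically sharp topological rigidity for scalar curvature and the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{scalar curvature; logarithmic Sobolev inequality; Gagliardo-Nirenberg inequalities; topological rigidity; Ricci flow}

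\begin{abstract}
Let $(M^n,g)$ be complete and noncompact with nonnegative scalar curvature, and let $\delta$ be the additive error in the sharp Euclidean logarithmic Sobolev inequality on $M$. We determine, to leading order in large dimension, the values of $\delta$ at which topology appears. If
\[
\delta\le\frac{1-o(1)}{6n},
\]
then $M$ is diffeomorphic to $\R^n$. If $k=o(n)$ and $\delta\le(1-o(1))\frac{k}{6n}$, then $M$ has no homology in degrees $\ge k$. Both statements are optimal: for every closed $k$-manifold $N$, the product $\R^{n-k}\times N$ has a complete metric of positive scalar curvature with $\delta\le(1+o(1))\frac{k}{6n}$. The rigidity extends to Perelman's entropy, and to the Gagliardo-Nirenberg and Yamabe-type constants with $0<\alpha<1$. It rests on the Ricci flow estimate $t^2|\Rm|^2\le(6+o(1))\delta$, in which the constant $6$ is best possible.
\end{abstract}
\maketitle

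\section{Introduction and Main results}

\subsection{Introduction}
Among complete manifolds with nonnegative Ricci curvature, $\R^n$ is characterized by its best constant in the Sobolev, logarithmic Sobolev or Gagliardo-Nirenberg inequality \cite{Le,BCL,X}. These theorems have topological counterparts. A constant close to the Euclidean one forces almost Euclidean volume growth, and hence trivial topology \cite{K,CC}; see \cite{HM} for problems on the sharp form of such gaps.

Cheng \cite{Ch1} asked whether scalar curvature can replace Ricci curvature in the rigidity theorems. He deduced flatness from the Euclidean value of the logarithmic Sobolev constant \cite{Ch2,Ch3}, and of the Gagliardo-Nirenberg constants in a range of exponents \cite{Ch1}. The Nash inequality is treated in \cite{CL}. When the constant is only close to the Euclidean one, pseudolocality \cite{P,W} provides a Ricci flow with small curvature, and such flows can be used to recognize $\R^n$; compare \cite{HL,HP}. However, the required closeness comes from a compactness argument in each dimension. This leaves two problems for manifolds with nonnegative scalar curvature.
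\begin{enumerate}
\item How far can the constant move from its Euclidean value before the manifold may cease to be $\R^n$?
\item What topology can appear beyond that point?
\end{enumerate}
We solve the first problem to leading order as $n\to\infty$. For the second we find the threshold for homology in each degree $k=o(n)$. All manifolds below are connected and without boundary, and $n\ge3$.

\begin{defn}
A \emph{test function} on $(M^n,g)$ is a function $u\in C_c^\infty(M)$ with $\int u^2dv_g=1$. For $\tau>0$ put
\begin{align*}
\cL(g,u,\tau)&=4\tau\int|\nabla u|^2dv_g-\int u^2\log u^2\,dv_g-\frac n2\log(4\pi\tau)-n,\\
\cW(g,u,\tau)&=\cL(g,u,\tau)+\tau\int\Sc\,u^2dv_g .
\end{align*}
The \emph{logarithmic Sobolev deficit} and Perelman's entropies are
\[
\delta(M,g)=-\inf_{u,\tau}\cL(g,u,\tau),\qquad \mu(g,\tau)=\inf_u\cW(g,u,\tau),\qquad \nu(M,g)=\inf_\tau\mu(g,\tau).
\]
\end{defn}

\begin{rem}
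The number $\delta(M,g)\ge0$ is the least $\delta$ such that every test function satisfies
\[
\int u^2\log u^2\,dv_g\le\frac n2\log\Big(\frac{2}{\pi en}\int|\nabla u|^2dv_g\Big)+\delta .
\]
It vanishes on $\R^n$. If $\Sc\ge0$, then $0\le-\nu(M,g)\le\delta(M,g)$.
\end{rem}

\begin{defn}[\cite{Ch1}; compare \cite{Ca}]
Let $0<\alpha<1$ and $p=\frac{1+\alpha}{1-\alpha}$. The \emph{Yamabe-type constant} is
\[
\mathbb Y^-_\alpha(M,g)=\inf_{0\ne w\in C^1_c(M)}\frac{\big(\int|\nabla w|^2+\frac{1}{2(1+\alpha)}\Sc\,w^2\big)\big(\int|w|^{2\alpha}\big)^{1+\frac{2p}n}}{\big(\int|w|^{1+\alpha}\big)^{2+\frac{2(p-1)}n}} .
\]
The \emph{Gagliardo-Nirenberg constant} $\mathbb G^-_\alpha(M,g)$ is the same infimum without the curvature term.
\end{defn}

\subsection{Statement of main results}
Our main theorem says that each degree of homology costs $\frac1{6n}$ in the deficit.

\begin{thm}\label{main}
For every $\varepsilon\in(0,1)$ there is $\theta>0$ such that the following hold for all integers $n,k$ with $1\le k\le\theta n$.

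\noindent\textbf{(a) Rigidity.} Let $(M^n,g)$ be complete and noncompact with $\Sc\ge0$ and
\[
\delta(M,g)\le(1-\varepsilon)\frac{k}{6n}.
\]
Then $H_j(M;G)=0$ for all $j\ge k$ and all abelian groups $G$. If $k=1$, then $M$ is diffeomorphic to $\R^n$.

\noindent\textbf{(b) Sharpness.} For every closed manifold $N^k$, the product $M=\R^{n-k}\times N$ has a complete metric $g$ with $\Sc>0$ and
\[
\delta(M,g)\le(1+\varepsilon)\frac{k}{6n}.
\]
\end{thm}

\begin{rem}
If $\Rc\ge0$, then $\pi_1(M)$ has at most $e^{\delta(M,g)}$ elements \cite{K}. For $\Sc>0$ and large $n$, part (b) with $k=4$ realizes every finitely presented group with $\delta(M,g)\le1/n$. So scalar curvature cannot replace Ricci curvature in that theorem, and no threshold independent of $n$ gives even simple connectivity.
\end{rem}

Part (a) comes from the next theorem, which holds in every dimension and needs no sign condition on the curvature.

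\begin{thm}\label{entropy}
For every $\varepsilon>0$ there is $\delta_0>0$, independent of $n$, with the following property. Let $(M^n,g)$ be complete and noncompact with scalar curvature bounded below. Suppose that, for some integer $k\ge1$,
\[
-\nu(M,g)<\min\Big\{\delta_0,\ \frac{k}{(6+\varepsilon)(n+k-2)}\Big\}.
\]
Then $H_j(M;G)=0$ for all $j\ge k$ and all $G$. If $k=1$, then $M$ is diffeomorphic to $\R^n$.
\end{thm}

\begin{cor}\label{GN}
Let $\varepsilon,n,k$ be as in Theorem \ref{main}. Let $(M^n,g)$ be complete and noncompact with scalar curvature bounded below. If
\[
\mathbb Y^-_\alpha(M,g)\ge\exp\Big(-\frac{(1-\varepsilon)k}{3n^2}\Big)\,\mathbb G^-_\alpha(\R^n)
\]
for some $\alpha\in(0,1)$, then the conclusions of Theorem \ref{main}\textup{(a)} hold. When $\Sc\ge0$, one may replace $\mathbb Y^-_\alpha(M,g)$ by $\mathbb G^-_\alpha(M,g)$.
\end{cor}

The analytic core is the following estimate. Here $|\Rm|^2=\sum R_{ijkl}^2$. \emph{Bounded geometry} means that the metric is complete, has positive injectivity radius, and has $\nabla^j\Rm$ bounded for each $j\ge0$.

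\begin{thm}\label{curvature}
For every $\varepsilon>0$ there is $\delta_0>0$, independent of $n$, with the following property. Let $(M^n,g_0)$ have bounded geometry, let $0<\delta\le\delta_0$, and suppose that $\mu(g_0,\tau)\ge-\delta$ for $0<\tau\le T$. Then the Ricci flow from $g_0$ exists with bounded curvature on $[0,T]$, and
\[
t^2|\Rm|^2\le(6+\varepsilon)\,\delta\qquad\text{on }M\times[0,T].
\]
\end{thm}

\begin{rem}
The constant $6$ cannot be lowered, since the argument of Section \ref{s5} would then contradict Theorem \ref{main}(b). Our thresholds are exact only to first order as $k/n\to0$; we do not determine them in a fixed dimension. We do not claim that Corollary \ref{GN} is sharp for a fixed $\alpha$, and we do not treat $\alpha>1$.
\end{rem}

\subsection{Strategy of the proofs}
Cheng \cite{Ch3} found that suitable test functions concentrating at a point $x$ satisfy
\[
\cW=-\tfrac16|\Rm|^2(x)\,\tau^2+o(\tau^2)\qquad(\tau\to0).
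\]
Theorem \ref{curvature} turns this expansion into an inequality at a definite scale, with errors independent of $n$. We first show that a small deficit makes parallel transport along a Brownian path almost a function of the endpoints. This step starts from Bamler's formula for the Nash entropy \cite{Ba}, whose relation to the Fisher metric is studied by Chow and Koirala \cite{CK}. It lets us extend the curvature tensor at one point to an almost parallel field. Testing the tensor in Perelman's monotonicity formula against the double divergence of that field gives the constant $6$.

If $t^2|\Rm|^2\le a^2<\frac{k}{n+k-2}$, then $k$-dimensional volumes grow more slowly than $t^{k/2}$, while the injectivity radius is at least a multiple of $t^{1/2}$. So every $k$-cycle eventually bounds. For $k=1$ this is an exhaustion argument of the kind used in \cite{HL,HP}.

The examples are asymptotic to cones over $S^{n-k-1}\times N$. Slowly varying warped products with small entropy were used by Lee, Naber and Neumayer \cite{LNN}, and the entropy of cones was studied by Ozuch \cite{Oz}. Here the deficit must be known up to $o(k/n)$. We obtain this from the remainder terms in Cordero-Erausquin's transport proof of the logarithmic Sobolev inequality \cite{CE}.

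\subsection{Organization of this paper}
Section \ref{s2} collects three properties of the functionals. Section \ref{s3} constructs the almost parallel field, and Section \ref{s4} proves Theorem \ref{curvature}. Section \ref{s5} contains the topological arguments, and Section \ref{s6} the examples.

\section{Properties of the $\cL$-functional and the $\cW$-functional}\label{s2}

Write $\cF(g,u)=\int(4|\nabla u|^2+\Sc\,u^2)dv_g$. We begin with a standard localization formula.

\begin{lem}\label{loc}
Let $\{\chi_i\}$ be a locally finite family of smooth functions with $\sum\chi_i^2=1$. For a test function $u$, put $m_i=\int\chi_i^2u^2$, and put $u_i=\chi_iu/\sqrt{m_i}$ when $m_i>0$. Then
\[
\cW(g,u,\tau)\ge\sum_im_i\cW(g,u_i,\tau)-4\tau\int u^2\sum_i|\nabla\chi_i|^2 ,
\]
and the same holds for $\cL$.
\end{lem}

\begin{proof}
We have $\sum|\nabla(\chi_iu)|^2=|\nabla u|^2+u^2\sum|\nabla\chi_i|^2$. Jensen's inequality gives $\int u^2\chi_i^2\log\chi_i^2\ge m_i\log m_i$, so $\sum m_i\int u_i^2\log u_i^2\ge\int u^2\log u^2$.
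\end{proof}

The next lemma reduces everything to bounded geometry. The conformal completion follows an idea of Hochard \cite{Ho}.

\begin{lem}\label{conf}
Let $(M,g)$ be complete and noncompact with $\Sc\ge-K$, $K\ge0$, and $\nu(M,g)>-\delta$. Let $E\subset M$ be compact and $T>0$. There are a connected open set $\Omega\supset E$ and a metric $\tilde g$ of bounded geometry on $\Omega$, equal to $g$ on $E$, with $\mu(\tilde g,\tau)\ge-\delta$ for $0<\tau\le T$.
\end{lem}

\begin{proof}
Let $\lambda>0$ be small; constants $C$ in this proof depend on $n$ and $K$. By completeness there is a smooth $\varphi\le1$, equal to $1$ on a ball containing $E$, such that $|\nabla\varphi|\le\lambda$, the set $\{\varphi\ge0\}$ is compact, and $0$ is a regular value. Let $\Omega$ be the component of $\{\varphi>0\}$ containing that ball. The metric $\tilde g=\varphi^{-2}g$ on $\Omega$ is conformally compact, so it has bounded geometry. Its scalar curvature is
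\[
\varphi^2\Sc+2(n-1)\varphi\Delta\varphi-n(n-1)|\nabla\varphi|^2 .
\]
If $\tilde u$ is a test function for $\tilde g$, then $u=\varphi^{-n/2}\tilde u$ is one for $g$. Integrating the term with $\Delta\varphi$ by parts gives
\[
\cF(\tilde g,\tilde u)\ge(1-C\lambda)\int\varphi^2\big(4|\nabla u|^2+(\Sc+K)u^2\big)dv_g-K\int\varphi^2u^2dv_g-C\lambda .
\]
Suppose first that $\varphi_0\le\varphi\le e^{2\sqrt\lambda}\varphi_0$ on the support of $\tilde u$, for a constant $\varphi_0$. The right side is then at least $(1-C\lambda)\varphi_0^2\cF(g,u)-C\sqrt\lambda$. Also
\[
\int\tilde u^2\log\tilde u^2dv_{\tilde g}\le\int u^2\log u^2dv_g+n\log\varphi_0+C\sqrt\lambda .
\]
With $\tau'=(1-C\lambda)\varphi_0^2\tau$ we obtain, for $\tau\le T$,
\[
\cW(\tilde g,\tilde u,\tau)\ge\cW(g,u,\tau')-C(1+T)\sqrt\lambda\ge\nu(M,g)-C(1+T)\sqrt\lambda .
\]
For general $\tilde u$, apply Lemma \ref{loc} with $\chi_i=\chi(\lambda^{-1/2}\log\varphi-i)$, where $\chi\in C_c^\infty(-1,1)$ and $\sum_i\chi^2(\cdot-i)=1$. Since $\sum|\nabla\chi_i|^2_{\tilde g}\le C\lambda$, the same lower bound holds with a larger $C$. Now take $\lambda$ small.
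\end{proof}

The Yamabe-type constants control the entropy with no loss.

\begin{thm}\label{connection}
If $0<\alpha<1$ and $\mathbb Y^-_\alpha(M,g)>0$, then
\[
\nu(M,g)\ge\frac n2\log\frac{\mathbb Y^-_\alpha(M,g)}{\mathbb G^-_\alpha(\R^n)} .
\]
\end{thm}

\begin{proof}
Below, the $c_i$ depend only on $n$ and $\alpha$. Put $\mathbb Y=\mathbb Y^-_\alpha(M,g)$ and $b=p+\frac n2$. Let $u$ be a test function, write $u^2=e^{-f}$, and define for $s>\min f$
\[
w_s=(s-f)_+^{\frac1{1-\alpha}},\quad V(s)=\int(s-f)_+^p\,dv_g,\quad y=\frac{V'}V,\quad \rho(s)=\frac{e^{-s}V(s)}{\Gamma(p+1)} .
\]
Then $\int w_s^{1+\alpha}=V$ and $\int w_s^{2\alpha}=V'/p$. Hence
\[
\int\Big(|\nabla w_s|^2+\frac{\Sc\,w_s^2}{2(1+\alpha)}\Big)dv_g\ge c_1\mathbb Y\,V\,(Vy^b)^{-2/n}.
\]
Multiply by $e^{-s}$ and integrate in $s$. By Fubini's theorem the left side becomes $(1-\alpha)^{-2}\Gamma(p)\cF(g,u)$. Moreover $\rho$ is a probability density with mean $\int fe^{-f}dv_g+p+1$. Jensen's inequality now gives
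\begin{equation}\label{e21}
\frac n2\log\cF(g,u)-\int u^2\log u^2dv_g\ge\frac n2\log\mathbb Y+c_2-\int\rho\log(\rho y^b)\,ds .
\end{equation}
Let $\psi$ be the increasing map that transports $\rho$ to the density $t^be^{-t}/\Gamma(b+1)$ on $(0,\infty)$. Then $\rho=\psi'\psi^be^{-\psi}/\Gamma(b+1)$ and $\int\rho\psi=b+1$. Since $y\rho=\rho+\rho'$, we also have $\int\rho(\psi'+y\psi)=b+1$. By the arithmetic-geometric mean inequality and Jensen's inequality,
\[
\int\rho\log(\rho y^b)=c_3+\int\rho\log\Big(\psi'\Big(\frac{y\psi}b\Big)^b\Big)\le c_3+(b+1)\int\rho\log\frac{\psi'+y\psi}{b+1}\le c_3 .
\]
The left side of \eqref{e21} equals $\inf_\tau\cW(g,u,\tau)+\frac n2\log(2\pi en)$. Thus $\inf_\tau\cW(g,u,\tau)\ge\frac n2\log\mathbb Y+c_4$.

For a Gaussian on $\R^n$ every step is an equality. Indeed, the $w_s$ are the extremals of Del Pino and Dolbeault \cite{DD}, $Vy^b$ is constant, $\psi'=1$ and $y\psi=b$. Hence $c_4=-\frac n2\log\mathbb G^-_\alpha(\R^n)$.
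\end{proof}

\section{Preliminaries for the curvature estimate}\label{s3}

In Sections \ref{s3} and \ref{s4} we fix $\eta\in(0,\frac18)$. The letter $C$ denotes absolute constants, and $C_\eta$ denotes constants depending only on $\eta$. \textbf{Neither depends on $n$.} We consider a Ricci flow $g(t)$, $0\le t\le1+\eta$, with bounded curvature. We assume that $g(0)$ has bounded geometry and that, for some $a,\delta\in(0,1]$,
\begin{equation}\label{standing}
|\Rm|\le\frac at,\qquad \mu(g(0),\tau)\ge-\delta\quad(0<\tau\le1+\eta).
\end{equation}

Norms of tensors are Hilbert-Schmidt norms. We write $Y*Z$ for a linear combination, independent of $n$, of contractions in which \emph{each contracted pair has one index in $Y$ and one in $Z$}. Then $|Y*Z|\le C|Y||Z|$ by the Cauchy-Schwarz inequality.

Let $\Box=\nabla_t-\Delta$, where $\nabla_t$ is the time derivative in Uhlenbeck's moving frame. The usual evolution equations read
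\begin{equation}\label{evol}
\Box\Rm=\Rm*\Rm,\qquad \Box\nabla Z=\nabla\Box Z+\Rm*\nabla Z .
\end{equation}
No trace of $\Rm$ occurs here. In the second formula the last term is exactly $2\sum_jR(e_i,e_j)\nabla_jZ$, with the curvature acting on the indices of $Z$; the terms containing $\Rc$ and $\nabla\Rc$ cancel.

Let $K(x,t;y,s)$ be the heat kernel, and let $d\mm_{x,t;s}=K(x,t;\cdot,s)\,dv_{g(s)}$. These are probability measures, and
\begin{equation}\label{duh}
\frac{d}{ds}\int\phi\,d\mm_{x,t;s}=\int\Box\phi\,d\mm_{x,t;s}.
\end{equation}
For a base point $(x,t)$, put $\tau=t-s$, $K=(4\pi\tau)^{-n/2}e^{-f}$, and
\[
S=\Rc+\nabla^2f-\frac g{2\tau},\qquad \mathcal N(x,t)=\int f\,d\mm_{x,t;0}-\frac n2 .
\]
By Perelman's formula, $s\mapsto\cW(g(s),\sqrt K,\tau)$ is nonpositive and has derivative $2\tau\int|S|^2d\mm_{x,t;s}$. Its average over $[0,t]$ is the Nash entropy $\mathcal N(x,t)$. See \cite{P,HN}, and \cite{CTY} for the noncompact case. So \eqref{standing} gives
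\begin{equation}\label{perel}
\int_0^t2\tau\int|S|^2d\mm_{x,t;s}\,ds\le\delta,\qquad-\delta\le\mathcal N\le0 .
\end{equation}
By the Gaussian and gradient bounds for $K$ \cite{CTY}, $\nabla f$ lies in $L^q(\mm_{x,t;s})$ for every finite $q$. By \eqref{perel}, $S\in L^2(\mm_{x,t;s})$ for almost every $s$. With the usual cutoffs, these facts justify all integrations by parts below.

Let $(\nabla^*Z)_I=-\nabla_iZ_{iI}+f_iZ_{iI}$ be the adjoint of $\nabla$ for $\mm=\mm_{x,t;s}$, where $I$ is a multi-index. We use the convention $R_{jk}=R_{ijki}$.

\begin{lem}\label{weitz}
Let $Y,Z$ be tensors of the same rank, at most $5$, and put $Z'_{ipI}=\nabla_pZ_{iI}$. Then
\begin{align}
\nabla_p(\nabla^*Z)_I&=\frac1{2\tau}Z_{pI}+(\nabla^*Z')_{pI}+S_{pi}Z_{iI}+(\Rm*Z)_{pI},\label{w1}\\
\int\langle\nabla^*Y,\nabla^*Z\rangle d\mm&=\int\Big(\frac{\langle Y,Z\rangle}{2\tau}+\nabla_iY_{pI}\nabla_pZ_{iI}+\langle Y,S*Z+\Rm*Z\rangle\Big)d\mm,\label{w2}\\
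(\nabla^*\Rm)_{jkl}&=\nabla_kS_{lj}-\nabla_lS_{kj}.\label{w3}
\end{align}
\end{lem}

\begin{proof}
The Ricci identity gives $\nabla_p\nabla_iZ_{iI}=\nabla_i\nabla_pZ_{iI}-R_{pi}Z_{iI}+\Rm*Z$. The Ricci term combines with $f_{pi}Z_{iI}$, and \eqref{w1} follows. Pairing \eqref{w1} with $Y$ and integrating by parts gives \eqref{w2}. Finally, \eqref{w3} is the sum of the identities
\[
-\nabla_iR_{ijkl}=\nabla_kR_{lj}-\nabla_lR_{kj},\qquad f_iR_{ijkl}=\nabla_kf_{lj}-\nabla_lf_{kj}.\qedhere
\]
\end{proof}

We next recall the Brownian motion of the flow \cite{ACT,HaN}. It is a Markov process $X_s$, $s\le t$, which starts at $X_t=x$ and runs backward in time. The law of $X_s$ is $\mm_{x,t;s}$. Stochastic parallel transport gives isometries
\[
P_{t,s}:(T_{X_s}M,g(s))\to(T_{X_t}M,g(t)).
\]
They depend only on the path over $[s,t]$, and they compose along the path. A bounded tensor solution of $\Box Z=0$ satisfies
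\begin{equation}\label{FK}
Z(x,t)=\E_{x,t}\big[P_{t,s}Z(X_s,s)\big].
\end{equation}
Define
\[
\Pi_{t,s}=\E_{x,t}[P_{t,s}\mid X_s],\qquad H(x,t;s)=\E_{x,t}|P_{t,s}-\Pi_{t,s}|^2=n-\E_{x,t}|\Pi_{t,s}|^2 .
\]
The operator norm of $\Pi_{t,s}$ is at most $1$. The number $H$ measures how far parallel transport is from being a function of the endpoints.

\begin{lem}\label{holonomy}
For every $x_0\in M$,
\[
\int H(x,1;\eta)\,d\mm_{x_0,1+\eta;1}(x)\le8\eta^{-2}\delta .
\]
\end{lem}

\begin{proof}
\textbf{First, we bound $\Box\mathcal N$.} Differentiation under the integral sign, as in \cite{Ba}, gives
\begin{equation}\label{boxN}
\Box\mathcal N(x,t)=\int|\nabla_x\log K(x,t;\cdot,0)|^2d\mm_{x,t;0}-\frac n{2t}.
\end{equation}
Let $\Box\phi=0$ with $\phi(\cdot,0)\in C_c^\infty(M)$, and let $v\in T_xM$. Since $\Box\nabla\phi=0$, formula \eqref{FK} gives, for every $s<t$,
\[
\partial_v\phi(x,t)=\E_{x,t}\langle\Pi_{t,s}^*v,\nabla\phi(X_s,s)\rangle .
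\]
By \eqref{duh} applied to $\phi^2$, we have $2\int_0^t\int|\nabla\phi|^2d\mm_{x,t;s}\,ds\le\int\phi^2d\mm_{x,t;0}$. Averaging over $s$ and using the Cauchy-Schwarz inequality, we find
\[
\Big(\int\phi\,\partial_v\log K\,d\mm_{x,t;0}\Big)^2=|\partial_v\phi(x,t)|^2\le\frac1{2t^2}\int_0^t\E_{x,t}|\Pi^*_{t,s}v|^2ds\cdot\int\phi^2d\mm_{x,t;0}.
\]
As $\phi(\cdot,0)$ is arbitrary, this bounds the $L^2$ norm of $\partial_v\log K$. Sum over an orthonormal basis and use \eqref{boxN}:
\begin{equation}\label{boxN2}
-\Box\mathcal N(x,t)\ge\frac1{2t^2}\int_0^tH(x,t;s)\,ds .
\end{equation}

\textbf{Second, we integrate.} Start the Brownian motion at $(x_0,1+\eta)$ and put
\[
\overline H(t,s)=\E H(X_t,t;s)=n-\E\big|\E[P_{t,s}\mid X_t,X_s]\big|^2 .
\]
Let $s\le\eta$ and $t\ge1$. Condition $P_{t,s}=P_{t,1}P_{1,\eta}P_{\eta,s}$ on the path outside the interval $(\eta,1)$. By the Markov property the result is $P_{t,1}\E[P_{1,\eta}\mid X_1,X_\eta]P_{\eta,s}$. The outer factors are isometries, so Jensen's inequality gives $\overline H(t,s)\ge\overline H(1,\eta)$. Since $-\delta\le\mathcal N\le0$, It\^o's formula and \eqref{boxN2} yield
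\[
\delta\ge\int_1^{1+\eta}\frac1{2t^2}\int_0^\eta\overline H(t,s)\,ds\,dt\ge\frac{\eta^2}8\,\overline H(1,\eta).\qedhere
\]
\end{proof}

From now on the base point is $(x,1)$. We write $\mm_t=\mm_{x,1;t}$ and $\tau=1-t$, and $\|\cdot\|$ denotes the norm of $L^2(\mm_t)$.

\begin{lem}\label{field}
Let $A_0$ be an algebraic curvature tensor of norm $1$ at $(x,1)$, and suppose that $H(x,1;\eta)<\omega\le\frac1{16}$. There is a field $A$ of algebraic curvature tensors on $M\times[\eta,1]$, with bounded derivatives, such that
\[
\Box A=0,\qquad|A|\le1,\qquad\langle A(x,1),A_0\rangle\ge1-16\omega,\qquad(t-\eta)|\nabla A|^2\le C,
\]
and
\[
\int_\eta^1\big(\|\nabla A\|^2+(t-\eta)\|\nabla^2A\|^2\big)dt\le C\omega .
\]
\end{lem}

\begin{proof}
Write $P=P_{1,\eta}$ and $\Pi=\Pi_{1,\eta}$, and let $P^*A_0$ and $\Pi^*A_0$ be the pullbacks of $A_0$. Changing one slot at a time gives $|P^*A_0-\Pi^*A_0|\le4|P-\Pi|$.

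Let $\hat A(y)=\E[P^*A_0\mid X_\eta=y]$, so that $|\hat A|\le1$. Conditional expectation is the best approximation by a function of $X_\eta$. Hence
\[
1-\E\langle\hat A(X_\eta),P^*A_0\rangle=\E|P^*A_0-\hat A(X_\eta)|^2\le16H(x,1;\eta)<16\omega .
\]
Approximate $\hat A$ in $L^2(\mm_\eta)$ by a smooth, compactly supported field $A(\cdot,\eta)$ of algebraic curvature tensors of norm at most $1$, and solve $\Box A=0$. By \eqref{FK}, $A$ keeps its symmetries, $|A|\le1$, and $\langle A(x,1),A_0\rangle\ge1-16\omega$.

By \eqref{standing} and \eqref{evol},
\[
\Box|A|^2=-2|\nabla A|^2,\qquad\Box\big((t-\eta)|\nabla A|^2\big)\le-2(t-\eta)|\nabla^2A|^2+C|\nabla A|^2 .
\]
The maximum principle for $(t-\eta)|\nabla A|^2+C|A|^2$ gives the pointwise bound. By \eqref{duh}, the first formula gives $2\int_\eta^1\|\nabla A\|^2dt\le1-|A(x,1)|^2\le32\omega$. The second then gives the bound for $\nabla^2A$.
\end{proof}

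\section{The sharp curvature estimate and Proof of Theorem \ref{curvature}}\label{s4}

We show that the assumed curvature bound enters only through quadratic errors.

\begin{prop}\label{improve}
Under \eqref{standing}, every $x_0\in M$ satisfies
\[
|\Rm|(x_0,1+\eta)\le\frac{\sqrt{6\delta}}{1-4\eta}+C_\eta(a^2+\delta).
\]
\end{prop}

\begin{proof}
Fix $x\in M$ and put $\omega=a^2+\delta+H(x,1;\eta)$. We claim that
\begin{equation}\label{claim}
(1-4\eta)|\Rm|(x,1)\le\sqrt{6\delta}+C_\eta\omega .
\end{equation}
The claim implies the proposition. Indeed, $\Box|\Rm|\le C|\Rm|^2$ in the weak sense, so
\[
|\Rm|(x_0,1+\eta)\le\int|\Rm|(x,1)\,d\mm_{x_0,1+\eta;1}(x)+Ca^2,
\]
and Lemma \ref{holonomy} controls the average of $\omega$.

To prove \eqref{claim}, we may assume that $\Rm(x,1)\ne0$. Since $|\Rm|(x,1)\le1$, we may also assume that $\omega\le\frac1{16}$. Let $A$ be the field of Lemma \ref{field} for $A_0=\Rm(x,1)/|\Rm|(x,1)$.

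\textbf{First, we collect the small quantities.} Applying \eqref{duh} to $|\Rm|^2$ gives $\int_\eta^1\|\nabla\Rm\|^2dt\le C_\eta a^2$. On the interval $J=[2\eta,1-\eta]$ put
\[
e(t)=a+\|S\|+\|\nabla\Rm\|+\|\nabla A\|+\|\nabla^2A\| .
\]
By \eqref{perel} and Lemma \ref{field},
\begin{equation}\label{small}
\int_Je^2\,dt\le C_\eta\omega,\qquad|\nabla A|\le C_\eta\quad\text{on }M\times J .
\end{equation}
Next, $\Box\langle\Rm,A\rangle=\langle\Rm*\Rm,A\rangle-2\langle\nabla\Rm,\nabla A\rangle$. Therefore
\begin{equation}\label{pair}
\int\langle\Rm,A\rangle d\mm_t\ge|\Rm|(x,1)-C_\eta\omega\qquad(t\in J).
\end{equation}

\textbf{Second, we estimate the double divergence of $A$.} Fix $t\in J$ with $e(t)<\infty$. Define
\[
B=\nabla^*A,\qquad Z_{kjl}=B_{jkl},\qquad h=\nabla^*Z .
\]
Apply \eqref{w2} to $A$ and to $A'$, and use the pointwise bounds for $A$ and $\nabla A$. This gives
\[
\|B\|^2\le\frac1{2\tau}+C_\eta e,\qquad\|\nabla^*A'\|\le C_\eta e .
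\]
By \eqref{w1},
\begin{equation}\label{gradB}
\Big\|\nabla B-\frac A{2\tau}\Big\|\le C_\eta e .
\end{equation}
Moreover $\int|B|^4d\mm_t=\int\langle A,\nabla(|B|^2B)\rangle d\mm_t\le3\int|B|^2|\nabla B|\,d\mm_t$. Hence $\||B|^2\|\le3\|\nabla B\|\le C_\eta(1+e)$, and so
\[
\int(|S|+|\Rm|)\,|B|^2d\mm_t\le C_\eta(e+e^2).
\]
The first Bianchi identity gives $A_{pjkl}A_{kjpl}=\frac12|A|^2\le\frac12$. Now apply \eqref{w2} to $Z$ and use \eqref{gradB}:
\begin{align*}
\|h\|^2&\le\frac{\|B\|^2}{2\tau}+\int\nabla_pB_{jkl}\nabla_kB_{jpl}\,d\mm_t+C_\eta(e+e^2)\\
&\le\frac1{4\tau^2}+\frac1{8\tau^2}+C_\eta(e+e^2).
\end{align*}
Consequently
\begin{equation}\label{hbound}
4\tau\|h\|\le\sqrt6+C_\eta e .
\end{equation}

\textbf{Third, we test $S$ against $h$.} The tensor $B_{jkl}$ is skew in $k,l$. By \eqref{w3},
\[
\int\langle\nabla^*\Rm,\nabla^*A\rangle d\mm_t=2\int\nabla_kS_{jl}\,Z_{kjl}\,d\mm_t=2\int\langle S,h\rangle d\mm_t .
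\]
By \eqref{w2}, the left side is at least $\frac1{2\tau}\int\langle\Rm,A\rangle d\mm_t-C_\eta e^2$. Together with \eqref{pair} and \eqref{hbound}, this shows that for almost every $t\in J$,
\[
|\Rm|(x,1)\le\sqrt6\,\|S\|+C_\eta(e^2+\omega).
\]
Multiply by $2\tau$ and integrate over $J$. We have $1-4\eta\le\int_J2\tau\,dt\le1$. By \eqref{perel} and the Cauchy-Schwarz inequality, $\int_J2\tau\|S\|dt\le\sqrt\delta$. With \eqref{small}, this proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvature}]
Choose $\eta$ with $\frac{1+\eta}{1-4\eta}\sqrt6<\sqrt{6+\varepsilon}$. Let $g(t)$ be Shi's flow \cite{Sh} from $g_0$, continued as long as the curvature is bounded. For $t\le T$ in its interval of existence, put
\[
a(t)=\sup_{M\times[0,t]}s\,|\Rm|(\cdot,s).
\]
This function is continuous, and $a(0)=0$. Rescale each time $s\le t$ to $1+\eta$ and apply Proposition \ref{improve}. Whenever $a(t)\le1$, we get
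\[
a(t)\le\frac{1+\eta}{1-4\eta}\sqrt{6\delta}+C_\eta\big(a(t)^2+\delta\big).
\]
Take $\delta_0\le(6+\varepsilon)^{-1}$ small in terms of $\eta$ and $\varepsilon$. Then this inequality excludes the value $a(t)=\sqrt{(6+\varepsilon)\delta}$, so $a(t)$ stays below it. In particular the curvature cannot blow up at any time $t\le T$.
\end{proof}

\section{The proof of Theorem \ref{entropy} and Theorem \ref{main}(a)}\label{s5}

\begin{proof}[Proof of Theorem \ref{entropy}]
Take $\delta_0$ from the preceding proof. Choose $\delta\le\delta_0$ with $\nu(M,g)>-\delta$ and
\[
a^2:=(6+\varepsilon)\delta<\frac k{n+k-2}.
\]
Fix a closed ball $E\subset M$, and let $T\ge1$. Apply Lemma \ref{conf} to the closed $1$-neighborhood of $E$, with $2T$ in place of $T$. Theorem \ref{curvature} then gives a complete Ricci flow $g(t)$ on $\Omega\times[0,T]$ with $|\Rm|\le a/t$. Both $\Omega$ and the flow depend on $T$, but the constants below do not.

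Perelman's monotonicity gives $\mu(g(T),\tau)\ge\mu(g(0),T+\tau)\ge-1$ for $\tau\le T$. By his noncollapsing argument \cite{P} and by \cite{CGT}, the metric $\hat g=T^{-1}g(T)$ satisfies
\begin{equation}\label{inj}
|\Rm_{\hat g}|\le1,\qquad\operatorname{inj}(\Omega,\hat g)\ge c(n)>0 .
\end{equation}

We also use Chen's local estimate \cite[Section 3]{Chen}. It says that if a complete flow has $|\Rm|\le1/t$, and $|\Rm|\le r^{-2}$ on $B(x,r)$ at time $0$, then $|\Rm|(x,t)\le C(n)r^{-2}$. Hence $g(1)\le C_E\,g$ on $E$.

\textbf{First, we estimate the growth of volumes.} Let $1\le j\le n$. Let $e_1,\dots,e_n$ be orthonormal, with sectional curvatures $K_{il}$. Then
\[
\sum_{i\le j}\Rc(e_i,e_i)=2\sum_{i<l\le j}K_{il}+\sum_{i\le j<l}K_{il},\qquad4\sum_{i<l}K_{il}^2\le|\Rm|^2 .
\]
By the Cauchy-Schwarz inequality,
\[
\Big|\sum_{i\le j}\Rc(e_i,e_i)\Big|\le\frac{\sigma_j}t,\qquad\sigma_j=\frac a2\sqrt{j(n+j-2)} .
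\]
The sum on the left is minus the logarithmic derivative of the volume element of the plane spanned by $e_1,\dots,e_j$. So every $j$-dimensional smooth polyhedron $\Sigma\subset E$ satisfies
\begin{equation}\label{vol}
\operatorname{Vol}_j(\Sigma,\hat g)\le C_E\,T^{\sigma_j-j/2}\operatorname{Vol}_j(\Sigma,g).
\end{equation}
For $j\ge k$ we have $a^2<\frac j{n+j-2}$, that is, $\sigma_j<j/2$. The right side of \eqref{vol} then tends to zero as $T\to\infty$.

\textbf{Second, we show that the homology vanishes.} Let $k\le j\le n$. A class in $H_j(M;G)$ is carried by a finite $j$-dimensional subcomplex $\Sigma$ of a smooth triangulation. Choose $E\supset\Sigma$.

By \eqref{inj}, $(\Omega,\hat g)$ has a cover by convex balls whose multiplicity and Lebesgue number are controlled by $n$. Let $\mathcal K$ be its nerve, built from unit simplices. A partition of unity gives a homotopy equivalence $\Psi:\Omega\to\mathcal K$. Its Lipschitz constant and $\dim\mathcal K$ are at most $C(n)$.

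The radial projections of Federer and Fleming \cite{FF} deform $\Psi|_\Sigma$ into the $j$-skeleton and multiply the measure of its image by at most $C(n)$. For large $T$, by \eqref{vol}, the new image misses an interior point of every $j$-simplex. So $\Psi|_\Sigma$ is homotopic to a map into the $(j-1)$-skeleton. The class therefore vanishes in $\Omega$, and hence in $M$.

\textbf{Third, we treat $k=1$.} Apply \eqref{vol} to minimizing geodesics from the center of $E$. For large $T$, the set $E$ lies in a $\hat g$-ball of radius less than $\operatorname{inj}(\Omega,\hat g)$. Thus every compact subset of $M$ lies in an open set diffeomorphic to $\R^n$. By the Brown-Stallings theorem \cite{Mi}, which holds in all dimensions, such a manifold is diffeomorphic to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)} and Corollary \ref{GN}]
In both cases $-\nu(M,g)\le(1-\varepsilon)\frac k{6n}$. For the corollary this follows from Theorem \ref{connection}, together with $\mathbb Y_\alpha^-\ge\mathbb G_\alpha^-$ when $\Sc\ge0$. Take $\theta\le\min\{\delta_0,\varepsilon/2\}$. Then $(1-\varepsilon)(1+\frac\varepsilon6)(n+k-2)<n$, and Theorem \ref{entropy} applies.
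\end{proof}

\section{The model spaces and Proof of Theorem \ref{main}(b)}\label{s6}

Let $\gamma$ denote the standard Gaussian density, and also its measure. For a probability density $\rho$ on $\R^d$, put
\[
D(\rho)=\frac12\int|\nabla\log\rho|^2\rho-\int\rho\log\rho-\frac d2\log2\pi-d\ \ge0 .
\]
This is the Euclidean value of $\cL$ at $u=\sqrt\rho$ and $\tau=\frac12$. We need two consequences of a bound for $D$.

\begin{lem}\label{base}
Let $m\ge4$, and let $\rho$ be a smooth probability density with compact support in $\R^{m+1}\setminus\{0\}$. Write $\E$ for integration against $\rho$, and put $r=|x|$, $q=\partial_r\log\rho+\frac mr$ and $D=D(\rho)$. Then, with an absolute constant $C$,
\[
\E q^2\le1+\E\frac m{r^2}+C(\sqrt D+D),\qquad\E\Big(\frac m{r^2}-1\Big)_+\le\frac{C(1+D)}{\sqrt m}.
\]
\end{lem}

\begin{proof}
It suffices to treat $(1-s)\rho+s\gamma$ and let $s\to0$, using Fatou's lemma and the convexity of the Fisher information. For such a density the Brenier map $\psi$ from $\rho$ to $\gamma$ is smooth \cite{CF}, and $\nabla\psi$ is symmetric and positive definite. The equation $\rho=\gamma(\psi)\det\nabla\psi$ and an integration by parts give, as in \cite{CE},
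\begin{equation}\label{ot}
D=\frac12\E|\nabla\log\rho+\psi|^2+\E\big[\operatorname{tr}\nabla\psi-(m+1)-\log\det\nabla\psi\big].
\end{equation}
Put $\lambda=\E\langle\partial_r\psi,\partial_r\rangle$. The function $s-1-\log s$ is convex and nonnegative. So \eqref{ot} gives $\lambda-1-\log\lambda\le D$, and hence $\lambda\le1+C(\sqrt D+D)$.

Integration by parts along rays gives
\begin{equation}\label{ibp}
\E[q\phi]=-\E[\partial_r\phi],\qquad\E\Big(q-\frac br\Big)^2=\E q^2+b(b-2)\,\E\frac1{r^2}\quad(b\in\R).
\end{equation}
By \eqref{ot}, $\E|\nabla\log\rho|^2\le2(m+1)+4D$. Taking $b=m$ in \eqref{ibp}, we get $\E[m/r^2]\le C(1+D)$.

Put $\hat q=\frac mr-\langle\psi,\partial_r\rangle$. Then $\E(q-\hat q)^2\le2D$ by \eqref{ot}, and $\E[q\hat q]=\E[m/r^2]+\lambda$ by \eqref{ibp}. Thus
\[
\E q^2\le\E\frac m{r^2}+\lambda+\sqrt{2D\,\E q^2}.
\]
This gives $\E q^2+\E\hat q^2\le C(1+D)$, and then the first assertion.

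For the second, note that $\frac mr\le|\hat q|+|\psi|$. Since $\psi$ has law $\gamma$, we have $\E(|\psi|-\sqrt m)^2\le C$. So $z=(\frac{\sqrt m}r-1)_+$ satisfies $\E z^2\le C(1+D)/m$. It remains to note that $(\frac m{r^2}-1)_+=2z+z^2$.
\end{proof}

The second lemma concerns a line whose length element $r^\beta dy$ depends on a parameter $r$. A density on this line cannot both stay close to the optimal Gaussian and vary slowly with $r$.

\begin{lem}\label{fiber}
Let $\kappa\in(0,1)$ and $\beta\in[0,1]$. There is a bounded functional $F$ on probability densities on $\R$ with the following property. Let $p_r(y)$, $r>0$, be a smooth family of probability densities with locally uniformly compact support, and let $\sigma_r$ be the law of $r^\beta y$ under $p_r$. Put
\[
F(r)=F(\sigma_r),\qquad D=D(\sigma_r),\qquad I=\int(\partial_r\log p_r)^2p_r\,dy .
\]
Then $F(r)$ is locally Lipschitz, $|F|\le(1+\kappa)\sqrt D$, and almost everywhere
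\begin{equation}\label{Fprime}
\Big|F'+\frac\beta r\Big|\le(1+\kappa)\sqrt{\frac I2}+C_\kappa\sqrt{DI}+\frac{\kappa+C_\kappa D}r .
\end{equation}
\end{lem}

\begin{proof}
Put $c_\kappa=\int\gamma^{1+\kappa}$, and define
\[
\Lambda(\sigma)=\frac1\kappa\Big(\frac1{c_\kappa}\int\sigma^{1+\kappa}-1\Big),\qquad\Phi(s)=\frac{(1+\kappa s)^{2/\kappa}-1}2-\frac{\log(1+\kappa s)}\kappa .
\]
The function $\Phi$ is convex on $(-1/\kappa,\infty)$, and $\Phi(s)=s^2+O(s^3)$. We claim that every smooth, compactly supported density $\sigma$ satisfies
\begin{equation}\label{oned}
\Phi(\Lambda(\sigma))\le(1+\kappa)D(\sigma),\qquad\frac{\sqrt{\operatorname{Var}_\sigma(\sigma^\kappa)}}{\kappa c_\kappa}\le\frac1{\sqrt2}+\frac2\kappa\sqrt{D(\sigma)} .
\end{equation}

As before, we may replace $\sigma$ by $(1-s)\sigma+s\gamma$. Let $\xi=\psi(y)$ be the increasing map from $\sigma$ to $\gamma$, and put $z(\xi)=\psi'(y)$. Then $z$ is bounded, $\sigma(y)=z(\xi)\gamma(\xi)$, and $\partial_y\log\sigma=z'-\xi z$. Since $\int(z'-\xi z)^2d\gamma=\int(z'^2+z^2)d\gamma$, we get
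\begin{equation}\label{Dz}
D(\sigma)\ge\int\Big(\frac{z^2-1}2-\log z\Big)d\gamma=\int\Phi\Big(\frac{z^\kappa-1}\kappa\Big)d\gamma\ge\frac12\int(z-1)^2d\gamma .
\end{equation}
The weight $G=\gamma^\kappa/c_\kappa=\sqrt{1+\kappa}\,e^{-\kappa\xi^2/2}$ satisfies
\[
\int G\,d\gamma=1,\qquad G\le\sqrt{1+\kappa},\qquad\operatorname{Var}_\gamma G=\frac{1+\kappa}{\sqrt{1+2\kappa}}-1\le\frac{\kappa^2}2 .
\]
We have $\Lambda(\sigma)=\int\kappa^{-1}(z^\kappa-1)G\,d\gamma$. So the first inequality in \eqref{oned} follows from \eqref{Dz} and Jensen's inequality for $G\,d\gamma$. The second follows from \eqref{Dz}, because $\sigma^\kappa/c_\kappa=Gz^\kappa$ and $|z^\kappa-1|\le|z-1|$.

Choose $\ell\in(0,1)$ with $s^2\le(1+\kappa)\Phi(s)$ on $[-\ell,\ell]$, and put $F=\max\{-\ell,\min\{\ell,\Lambda\}\}$. Then
\[
F^2\le(1+\kappa)\Phi(F)\le(1+\kappa)\Phi(\Lambda)\le(1+\kappa)^2D .
\]
Along the family we have $\int\sigma_r^{1+\kappa}=r^{-\beta\kappa}\int p_r^{1+\kappa}$. Hence
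\[
\Lambda'=-(1+\kappa\Lambda)\frac\beta r+\frac{1+\kappa}{\kappa c_\kappa}\int\sigma_r(r^\beta y)^\kappa\,(\partial_r\log p_r)\,p_r\,dy .
\]
The function $\partial_r\log p_r$ has mean zero. So the last integral is at most $\sqrt{I\operatorname{Var}_{\sigma_r}(\sigma_r^\kappa)}$ in absolute value. With \eqref{oned}, this proves \eqref{Fprime} where $|\Lambda|<\ell$. Where $|\Lambda|\ge\ell$, we have $F'=0$ almost everywhere and $D\ge\ell^2/4$, so \eqref{Fprime} holds there too.
\end{proof}

We now define the models. Let $n=m+1+k$ and $\beta\in[0,1]$, and put
\[
b=m+k\beta,\qquad Q_\beta=b(b-2)+m+k\beta^2,\qquad c_\beta^2=\frac{m(m-1)}{Q_\beta}\le1 .
\]
On $Y=(\R^{m+1}\setminus\{0\})\times\R^k$, with coordinates $(x,y)$ and $r=|x|$, let
\[
g_\beta=c_\beta^{-2}dr^2+r^2g_{S^m}+r^{2\beta}|dy|^2 .
\]
By \eqref{scal} below, this metric is scalar flat.

\begin{prop}\label{model}
As $\omega:=k/m\to0$, we have $\delta(Y,g_\beta)\le(\frac16+o(1))\,\omega$, uniformly in $k$, $m$ and $\beta$.
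\end{prop}

\begin{proof}
The maps $(x,y)\mapsto(sx,s^{1-\beta}y)$ multiply $g_\beta$ by $s^2$. So it suffices to bound $\cL=\cL(g_\beta,u,\frac12)$ from below, and we may assume that $\cL\le0$. Fix $\kappa\in(0,1)$. All $o(\cdot)$ terms refer to $\omega\to0$ with $\kappa$ fixed. Write $c=c_\beta$. Note that $m\ge1/\omega$ and $1-c^2\le C\omega$.

\textbf{First, we separate the variables.} Write $u^2dv_{g_\beta}=\rho\,dx\,dy$, so that $u^2=c\,r^{-k\beta}\rho$. Let $\E$ denote integration against $\rho$. For $0\le j\le k$, let $\rho_j$ be the marginal density of $(x,y_1,\dots,y_j)$.

On $\{\rho_{j-1}>0\}$, the conditional density $\rho_j/\rho_{j-1}$ of $y_j$ is a family in $r$, as in Lemma \ref{fiber}. Let $F_j,D_j,I_j$ be the associated functions of $(x,y_1,\dots,y_{j-1})$. Put
\[
\cD=\sum_{j=1}^k\E D_j,\quad\cI=\sum_{j=1}^k\E I_j,\quad q_j=\partial_r\log\rho_j+\frac mr,\quad U=\E\frac m{r^2},\quad V=\E\min\Big\{1,\frac m{r^2}\Big\}.
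\]
Each difference $q_j-q_{j-1}$ has conditional mean zero given $(x,y_1,\dots,y_{j-1})$. Hence
\[
\E(\partial_r\log u^2)^2=\E\Big(q_0-\frac br\Big)^2+\cI,\qquad\E q_j^2\le\E q_0^2+\cI .
\]
By Jensen's inequality, the spherical part of the Fisher information of $\rho$ is at least that of $\rho_0$. Likewise, its $y_j$ part is at least that of $\rho_j$. The chain rule for entropy now gives
\[
\cL\ge D(\rho_0)+\cD+\frac{c^2}2\cI-\log c+\frac{c^2}2\E\Big(q_0-\frac br\Big)^2-\frac12\E\Big(q_0-\frac mr\Big)^2 .
\]
The definition of $c$ gives $c^2b(b-2)-m(m-2)=(1-c^2)m-c^2k\beta^2$. Using \eqref{ibp} and $-\log c\ge\frac12(1-c^2)$, we obtain
\begin{equation}\label{split}
\cL\ge D(\rho_0)+\cD+\frac{c^2}2\cI-\frac{1-c^2}2\big(\E q_0^2-1-U\big)-\frac{\beta^2U}2\,\omega .
\end{equation}
By Lemma \ref{base}, the last two terms together are at least $-C\omega(1+D(\rho_0))$. Since $\cL\le0$, it follows for small $\omega$ that
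\begin{equation}\label{apriori}
D(\rho_0)+\cD+\cI\le C\omega .
\end{equation}
Lemma \ref{base} then gives $U=V+o(1)$ and $\E q_j^2\le1+V+o(1)$. So \eqref{split} becomes
\begin{equation}\label{split2}
\cL\ge\cD+\frac\cI2-\frac{\beta^2V}2\,\omega-o(\omega).
\end{equation}

\textbf{Second, we bound $\cD+\cI/2$ from below.} Let $\zeta(r)=\min\{r/m,1/r\}$. Then
\[
\zeta\le\frac1{\sqrt m},\qquad|\zeta'|\le\frac1m,\qquad\frac\zeta r\le\frac1m,\qquad\E\zeta^2\le\E\frac\zeta r=\frac Vm .
\]
Integrate by parts along rays in $\{\rho_{j-1}>0\}$. There are no boundary terms, because $F_j$ is bounded. We get
\[
-\E[\zeta\,\partial_rF_j]=\E\big[F_j(\zeta q_{j-1}+\zeta')\big]\le(1+\kappa)\sqrt{\frac{\E D_j}m}\,\big(\sqrt{1+V}+o(1)\big).
\]
Multiply \eqref{Fprime} by $\zeta$, integrate, and sum over $j=1,\dots,k$. The terms containing $C_\kappa$ contribute at most $C_\kappa m^{-1/2}(\cD+\cI)$, which is $o(\omega)$ by \eqref{apriori}. The Cauchy-Schwarz inequality gives
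\begin{align*}
\beta V\omega&\le(1+\kappa)\sqrt\omega\,\Big(\sqrt{(1+V)\cD}+\sqrt{V\cI/2}\Big)+\kappa\omega+o(\omega)\\
&\le(1+\kappa)\sqrt{\omega(1+2V)(\cD+\cI/2)}+\kappa\omega+o(\omega).
\end{align*}
Hence $\cD+\frac\cI2\ge\big(\frac{\beta^2V^2}{1+2V}-C\kappa-o(1)\big)\omega$, with $C$ absolute. Insert this in \eqref{split2}. Since $\beta,V\in[0,1]$,
\[
\cL\ge-\Big(\frac{\beta^2V}{2(1+2V)}+C\kappa+o(1)\Big)\omega\ge-\Big(\frac16+C\kappa+o(1)\Big)\omega .
\]
As $\kappa$ is arbitrary, the proposition follows.
\end{proof}

It remains to pass slowly from $\beta=0$ near the origin to $\beta=1$ at infinity.

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Put $m=n-k-1$. By Proposition \ref{model}, we can choose $\theta$ so that
\[
\delta_*:=\sup_{\beta\in[0,1]}\delta(Y,g_\beta)\le\Big(1+\frac\varepsilon2\Big)\frac k{6n}.
\]
From now on $n$ is fixed, and constants $C$ may depend on it. Fix a metric $g_N$ on $N$. We shall choose $\lambda>0$ small, and then $L$ large in terms of $\lambda$ and $g_N$.

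Let $\beta(r)$ be smooth, equal to $0$ for $r\le1$ and to $1$ for large $r$, with $0\le r\beta'\le\lambda^3$. Put
\[
w(r)=\exp\int_0^r\frac{\beta(s)}s\,ds,\qquad c(r)^2=c_{\beta(r)}^2\Big(1-\frac{\lambda r^2}{1+r^2}\Big),\qquad b(r)=m+k\beta(r),
\]
and define
\[
g=c^{-2}dr^2+r^2g_{S^m}+L^2w^2g_N\qquad\text{on }M=\R^{m+1}\times N .
\]
This metric is smooth and complete. The ratio $(1+r^2)/w^2$ is bounded in terms of $\beta(\cdot)$.

\textbf{First, we check that $\Sc>0$.} The level sets of $r$ have mean curvature $cb/r$, and their second fundamental form has squared norm $c^2(m+k\beta^2)/r^2$. The Gauss and Riccati equations give
\begin{equation}\label{scal}
r^2\Sc=m(m-1)-c^2Q_\beta-2c\,r(cb)'+\frac{r^2\Sc_{g_N}}{L^2w^2}.
\end{equation}
The first two terms sum to $\lambda m(m-1)\frac{r^2}{1+r^2}$. In the third term, the decreasing factor of $c$ contributes a nonnegative amount. The variation of $\beta$ contributes $O(\lambda^3)$, and only where $r\ge1$. The last term is $o(1)\frac{r^2}{1+r^2}$ as $L\to\infty$. So $\Sc\ge\frac\lambda{1+r^2}$ for small $\lambda$ and large $L$.

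\textbf{Second, we estimate the deficit.} The vector field $cr^{-1}\partial_r$ has norm $1/r$ and divergence $c(b-1)/r^2$. This gives the Hardy inequality
\begin{equation}\label{hardy}
\int\frac{u^2}{r^2}\,dv_g\le C\int|\nabla u|^2dv_g .
\end{equation}
Cover $N$ by finitely many relatively compact charts $O$ in which $g_N$ is within a factor $1+\lambda$ of the Euclidean metric. Consider a region
\begin{equation}\label{region}
\big\{|\log(r/r_0)|<1/\lambda\big\}\times O .
\end{equation}
On it we have $|\beta-\beta(r_0)|\le\lambda^2$. After a constant rescaling of the coordinates on $O$, the metrics $g$ and $g_{\beta(r_0)}$ therefore agree up to a factor $1+C\lambda$. For large $L$, the ratio $\vartheta=dv_g/dv_{g_{\beta(r_0)}}$ satisfies
\[
|\log\vartheta|\le C\lambda,\qquad|\nabla\log\vartheta|\le\frac{C\lambda}r .
\]
Let $u$ be a test function for $g$ supported in \eqref{region}. Then $u\sqrt\vartheta$ is a test function for $g_{\beta(r_0)}$. Its entropy differs from that of $u$ by at most $C\lambda$. By \eqref{hardy}, its Dirichlet energy is at most $1+C\lambda$ times that of $u$. Hence $\cL(g,u,\tau)\ge-\delta_*-C\lambda$ for all $\tau$.

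Now let $u$ be any test function. Since $\{0\}\times N$ has codimension at least $3$, we may assume by approximation that $u$ vanishes near it. Take the products of the functions $\chi(\lambda\log r-i)$, with $\chi$ as in Lemma \ref{conf}, and a quadratic partition of unity subordinate to the charts $O$. These products are supported in regions of the form \eqref{region}. For large $L$, their squared gradients sum to at most $C\lambda^2/r^2$. Lemma \ref{loc} and \eqref{hardy} give
\[
\cL(g,u,\tau)+C\lambda^2\tau\int|\nabla u|^2dv_g\ge-\delta_*-C\lambda\qquad\text{for all }\tau>0 .
\]
The second term is absorbed by replacing $\tau$ with $(1+C\lambda^2)\tau$. We conclude that $\delta(M,g)\le\delta_*+C\lambda$. For small $\lambda$ this is at most $(1+\varepsilon)\frac k{6n}$.
\end{proof}

\end{document}
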